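\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{claim}[lemma]{Claim}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\optc}{\mathrm{OPT}^{\mathrm{c}}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\hgt}{\mathrm{ht}}

\begin{document}

\title{Flow-time Optimization for Non-Concurrent Open-Shop Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an open shop, each job needs service from several machines and can use only one of them at a time. Preemptive open shops have been studied for fifty years, and good algorithms are known for makespan and for weighted completion time. Much less is known about {\em flow-time}, the time that a job spends in the system. Kulkarni and Li gave a logarithmic approximation for general delay costs in the {\em concurrent} relaxation, where a job may use many machines at once, and asked whether it extends to the non-concurrent case.

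We show that the answer depends on the objective. For total flow-time we give a deterministic $O(\log^2 N)$-approximation without speed augmentation, where $N$ is the number of jobs plus the number of machines. It rests on a tight comparison of the two models: forbidding concurrency adds at most $O(\log^2N)$ times the total processing time to the optimum. We also show that a ratio of $(\log N)^{\Omega(1)}$ is unavoidable under a standard assumption. For weighted flow-time, and hence for general delay costs, the concurrent result does not extend: approximation within $2^{(\log N)^{1-\epsilon}}$ is NP-hard.
\end{abstract}

\section{Introduction}

The flow-time of a job is the time between its release and its completion. Offline flow-time minimization is well understood when each job is a single task. On one machine, weighted flow-time has constant factor approximations \cite{BGK,FKL} and an approximation scheme \cite{ARW}. On identical and on unrelated machines, total flow-time has polylogarithmic approximations \cite{LR,BK}.

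Kulkarni and Li \cite{KL} studied jobs that consist of one operation per machine. In their {\em concurrent} open shop, the operations of a job may run at the same time. Extending the geometric method of Bansal and Pruhs \cite{BP}, they obtained an $O(\log(m\log P))$-approximation for the sum of arbitrary non-decreasing delay costs, where $m$ is the number of machines and $P$ is the ratio between the largest and smallest non-zero operation sizes. Their main open question for open shops is whether this carries over to the classical, non-concurrent model.

The two models differ in a basic way. Once deadlines are fixed, a concurrent shop falls apart into independent single-machine problems. In a non-concurrent shop, a machine may have to idle because every job that needs it is being served elsewhere. A fully loaded machine never recovers this time, and the resulting backlog can be paid for over an arbitrarily long period. In this paper we determine, for the main flow-time objectives, when this loss can be controlled.

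\subsection{Total Flow-time in the Open Shop}

There are $m$ machines and $n$ jobs, and we write $N=n+m$. Job $j$ has an integer release time $r_j\ge0$ and an operation of integer size $p_{ij}\geq 0$ on each machine $i$. We assume $p_j:=\sum_ip_{ij}\ge1$. A {\em schedule} processes the operations preemptively, in any order, after their release. At any moment a machine works on at most one job, and a job is on at most one machine. A {\em concurrent schedule} drops the last requirement. The completion time $C_j$ is the time at which the last operation of $j$ ends, and the total flow-time is $\sum_j(C_j-r_j)$.

A schedule is {\em integral} if it changes only at integer times. Our algorithm outputs integral schedules and is compared with arbitrary ones. Our lower bounds hold whether or not integrality is required.

Gonzalez and Sahni \cite{GS} solved the preemptive makespan problem. Cho and Sahni \cite{CS} showed that feasibility with release times and deadlines is a linear program. Total completion time is NP-hard on three machines \cite{LB}, and weighted completion time has a $(2+\epsilon)$-approximation \cite{QS}. Such guarantees say nothing about flow-time, because they allow a job to be delayed in proportion to its release time. Total flow-time can be minimized exactly when all $p_{ij}$ equal $1$ \cite{Bap}. Without preemption it is hard to approximate within $n^{1/2-\epsilon}$ even on one machine \cite{KTW}. We know of no earlier non-trivial approximation for the general preemptive problem without extra speed.

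\begin{theorem}\label{thm:alg}
There is a deterministic polynomial time $O(\log^2N)$-approximation algorithm for total flow-time in the preemptive non-concurrent open shop.
\end{theorem}

Let $\opt$ and $\optc$ be the optimal total flow-times of schedules and of concurrent schedules, and let $V=\sum_jp_j$. Both $\optc$ and $V$ are lower bounds on $\opt$. Each of them alone can be weak, and our algorithm is based on the fact that together they are strong.

\begin{theorem}\label{thm:gap}
Every instance satisfies $\opt\le\optc+O(\log^2N)\cdot V$. There are instances with arbitrarily large $N$ in which $\opt=\Omega(\log^2N)\cdot(\optc+V)$.
\end{theorem}

The ratio in Theorem~\ref{thm:alg} is of the right form.

\begin{theorem}\label{thm:hard}
Total flow-time in the preemptive non-concurrent open shop is NP-hard to approximate within any constant. For some $c>0$, it has no polynomial time $(\log N)^c$-approximation unless $\mathrm{NP}\subseteq\mathrm{DTIME}(\nu^{O(\log\log\nu)})$, where $\nu$ denotes the input length.
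\end{theorem}

The logarithmic hardness of the concurrent problem \cite{GKP} does not imply this. In a concurrent shop one stream of small jobs can keep all machines busy at unit cost per unit of time, whereas in our model every busy machine accounts for a separate waiting job.

\subsection{Weighted Flow-time and General Delay Costs}

Now let job $j$ have a weight $w_j$, and consider $\sum_jw_j(C_j-r_j)$. This is a special case of the delay costs treated in \cite{KL}. Here no polylogarithmic guarantee is possible.

\begin{theorem}\label{thm:weighted}
The following hold for weighted flow-time in the preemptive non-concurrent open shop, even with only two distinct weights.
\begin{enumerate}
\item For every $\epsilon>0$, it is NP-hard to approximate within $2^{(\log N)^{1-\epsilon}}$.
\item For some $c>0$, it has no polynomial time $N^{1/(\log\log N)^c}$-approximation unless $\mathrm{NP}\subseteq\mathrm{DTIME}(\nu^{(\log\log\nu)^{O(1)}})$.
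\item Under the Sliding Scale Conjecture \cite{BGLR}, it is NP-hard to approximate within $N^c$ for some $c>0$.
\end{enumerate}
\end{theorem}

The difficulty lies entirely in choosing completion times, since any proposed completion times can be tested in polynomial time \cite{CS}. We prove Theorem~\ref{thm:alg} and the upper bound of Theorem~\ref{thm:gap} in Section~\ref{sec:alg}, and all lower bounds in Section~\ref{sec:lb}.

\subsection{Application to Data Center Scheduling}

A coflow \cite{ChS} is a set of transfers between the input and output ports of a switch, and it completes when its last transfer does. A non-concurrent job is exactly a coflow whose transfers all leave one input port that no other coflow uses. The machines are the output ports. Theorem~\ref{thm:alg} therefore gives a polylogarithmic approximation for the total flow-time of such coflows, with no increase in port capacities. For comparison, the algorithm of Jahanjou, Rajaraman and Stalfa \cite{JRS} allows shared input ports, but it treats single unit flows and needs larger capacities. In the other direction, Theorems~\ref{thm:hard} and~\ref{thm:weighted} apply to coflow scheduling in general.

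\subsection{Overview of the Algorithm and Techniques}

\paragraph{The algorithm.} As in \cite{BP,KL}, we first choose deadlines that every machine can meet on its own. We then extend them so that the machines have room to avoid each other. The {\em laxity} $h_{ij}$ is the least spare capacity of machine $i$ in any interval containing the window of job $j$. Our main structural fact is that the condition
\[
\sum_ip_{ij}/h_{ij}\le 1/8\qquad\text{for all }j
\]
removes the need for concurrency. We show that machine $i$ can meet all deadlines while serving each job $j$ at rate at most $2p_{ij}/h_{ij}$. The proof verifies a cut condition of Horn's type \cite{Horn} with a randomly shifted dyadic grid (cf.\ \cite{Arora}). Each job is then in use at total rate at most $1/4$. This margin lets us round the machines independently and finish by edge coloring, as in the makespan problem \cite{GS}.

It remains to obtain laxity cheaply. Postponing one job creates spare capacity on all of its machines. A job that violates the condition above is large compared with the spare capacity of its machines, so postponing it increases the sum of the logarithms of these capacities. We turn this into a potential function, summed over the times at which a machine is heavily loaded. There are only $O(V)$ such pairs of a machine and a time. Charging delays to the total processing time is familiar from \cite{LR,BK}, and the logarithmic potential is similar in spirit to the analysis of online row sampling \cite{CMP}.

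\paragraph{The lower bounds.} Streams of unit jobs, a standard device since \cite{KTW}, let us close machines at chosen times. Non-concurrency then expresses conjunctions: a job can free a period for one operation only by shifting a whole chain of its other operations, and every link of the chain needs some other job to be postponed. This encodes Minimum Monotone Satisfying Assignment \cite{ABMP,DS}. The streams have a cost of their own, which we must make negligible. Weights do this directly. Without weights we repeat the construction at geometrically decreasing sizes, in the manner of \cite{LR,GK}.

\section{Approximating Total Flow-time}\label{sec:alg}

Let $T=\max_jr_j+2V$. Until Section~\ref{sec:final} we allow running times polynomial in $m$ and $T$. Note that $n\le V\le T$. Times are non-negative integers, and {\em slot} $t$ is the interval $(t-1,t]$.

\subsection{Reduction to Deadlines}

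\begin{definition}
Let $d$ be a vector of integer deadlines $d_j\ge r_j$, and let $\cost(d)=\sum_j(d_j-r_j)$. For $0\le s\le t$, the {\em slack} of machine $i$ in $[s,t]$ is
\[
\sigma^d_i(s,t)=t-s-\sum_{j:\ s\le r_j,\ d_j\le t}p_{ij}.
\]
The vector $d$ is {\em admissible} if all slacks are non-negative. The {\em laxity} of job $j$ on machine $i$ is
\[
h_{ij}(d)=\min\{\sigma^d_i(s,t):0\le s\le r_j,\ t\ge d_j\}.
\]
\end{definition}

Raising a deadline never decreases a slack. An admissible vector has $d_j>r_j$ for all $j$. Slacks with $t\ge T$ are always non-negative, so capping all deadlines at $T$ preserves admissibility.

Let $\alpha$ be the least cost of an admissible vector. The completion times of a concurrent schedule, rounded up, are admissible. Hence
\begin{equation}\label{eq:alpha}
\alpha\le\optc+n\le\optc+V.
\end{equation}
We could approximate $\alpha$ with the algorithm of \cite{KL}. A weaker, greedy bound is enough for us.

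\begin{lemma}\label{lem:greedy}
We can find an admissible $d$ with all $d_j\le T$ and $\cost(d)\le O(\log(mT))\cdot\alpha$.
\end{lemma}

\begin{proof}
Let $E$ be the set of pairs $(j,e)$ with $r_j<e\le T$, where $(j,e)$ costs $e-r_j$. For $X\subseteq E$, let $d_j(X)$ be the largest $e$ with $(j,e)\in X$, or $r_j$ if there is none. Put $\xi_i(s,t)=\max\{0,\sum_{j:s\le r_j\le t}p_{ij}-(t-s)\}$ and
\[
f(X)=\sum_i\sum_{0\le s\le t<T}\min\Big\{\xi_i(s,t),\ \sum_{j:\ s\le r_j\le t<d_j(X)}p_{ij}\Big\}.
\]
Each term is a truncated coverage function. So $f$ is monotone, submodular and integer valued, with $f(\emptyset)=0$ and $f(E)\le mT^3$. The vector $d(X)$ is admissible if and only if $f(X)=f(E)$, and the cheapest such $X$ costs $\alpha$. By Wolsey's theorem \cite{Wolsey}, the greedy algorithm finds such a set of cost at most $(1+\ln f(E))\alpha$. Finally, $\cost(d(X))$ is at most the cost of $X$.
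\end{proof}

\subsection{Extending the Deadlines}

\begin{lemma}\label{lem:extend}
Given an admissible $d$ with all $d_j\le T$, we can find $D\ge d$ with $\cost(D)\le\cost(d)+O(V\log^2T)$ such that $h_{ij}(D)\ge1$ whenever $p_{ij}>0$, and
\begin{equation}\label{eq:lax}
\sum_{i:\ p_{ij}>0}\frac{p_{ij}}{h_{ij}(D)}\le\frac18\qquad\text{for every job }j.
\end{equation}
\end{lemma}

We first define the potential. Call $[s,t]$ {\em heavy} for machine $i$ if $\sum_{j:s\le r_j\le t}p_{ij}>(t-s)/2$. Let $B_i$ be the set of integer times that lie in some heavy interval of $i$. This set does not depend on the deadlines.

\begin{claim}\label{cl:heavy}
$B_i\subseteq[0,T-1]$ for every $i$, and $\sum_i|B_i|\le4V$.
\end{claim}

\begin{proof}
A heavy interval contains a release time and has length less than $2V$, which gives the first statement. By integrality, the number $t-s+1$ of its points is at most twice the work for machine $i$ released in it. In a minimal family of heavy intervals covering $B_i$, no point lies in three intervals. Thus $|B_i|\le4\sum_jp_{ij}$.
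\end{proof}

For an admissible vector $D$ and a time $r$, define
\[
H_i(t)=\min\{\sigma^D_i(s,t'):0\le s\le r,\ t'\ge\max\{s,t\}\},\qquad
\Phi(r,D)=\sum_i\sum_{t\in B_i}\psi(H_i(t)),
\]
where $\psi(h)=\sum_{x=1}^h1/x$. We suppress $r$ and $D$ in the notation $H_i$. The function $H_i$ is integer valued and non-decreasing in $t$. Also $0\le H_i(t)\le\sigma_i^D(0,t)\le t$, so Claim~\ref{cl:heavy} gives
\begin{equation}\label{eq:range}
0\le\Phi(r,D)\le4V(1+\ln T).
\end{equation}
No value $H_i(t)$ decreases when $r$ is lowered or a deadline is raised. If $r=r_j$, then $H_i(D_j)=h_{ij}(D)$.

\begin{claim}\label{cl:raise}
Let $r=r_j$. Raising $D_j$ to $D_j'$ changes $H_i$ to a function $H'_i$ with
\[
H_i'(t)\ge\min\{H_i(t)+p_{ij},\ H_i(D'_j)\}\qquad\text{for }D_j\le t<D_j'.
\]
\end{claim}

\begin{proof}
Consider $s\le r_j$ and $t'\ge t$. If $t'<D'_j$, then job $j$ was counted in the slack of $[s,t']$ and no longer is, so this slack grows by $p_{ij}$. If $t'\ge D'_j$, then the slack was already at least $H_i(D'_j)$.
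\end{proof}

\paragraph{The procedure.} Let $K=\lceil\log_2T\rceil$ and $\theta=1/(36K)$.
\begin{enumerate}
\item Set $D_j=d_j+36p_j$ for every job $j$.
\item Consider the jobs in order of non-increasing release time. For job $j$, repeat the following as long as possible: find $k\in\{1,\dots,K\}$ such that raising $D_j$ by $2^k-1$ increases $\Phi(r_j,D)$ by at least $\theta(2^k-1)$, and make this raise.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:extend}]
Because of the order of the jobs, $\Phi$ never decreases during step 2. By \eqref{eq:range}, the raises in step 2 add up to at most $4V(1+\ln T)/\theta$. This proves the cost bound and shows that there are polynomially many raises. Slacks increase in $t'$ once $t'\ge\max_jD_j$, so $\Phi$ can be computed exactly in polynomial time.

Fix a job $j$ and consider the moment when step 2 is done with it. Take $r=r_j$ and the current $D$, and write $h_i=H_i(D_j)$. Later raises leave $D_j$ unchanged and can only increase the laxities of $j$, so it suffices to prove the lemma for the values $h_i$. We consider only machines with $p_{ij}>0$.

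Call machine $i$ {\em tight} if $h_i+p_{ij}\le(D_j-r_j)/2$. Since $D_j-r_j\ge36p_j$,
\begin{equation}\label{eq:nontight}
\sum_{i\text{ not tight}}\frac{p_{ij}}{h_i+p_{ij}}\le\frac{2p_j}{D_j-r_j}\le\frac1{18}.
\end{equation}
For a tight machine $i$ we have
\begin{equation}\label{eq:inB}
t\ge D_j\ \text{ and }\ H_i(t)<h_i+p_{ij}\quad\Longrightarrow\quad t\in B_i.
\end{equation}
Indeed, some $[s,t']$ with $s\le r_j$ and $t'\ge t$ then has slack less than $(D_j-r_j)/2\le(t'-s)/2$. That interval is heavy and contains $t$.

For tight $i$ and $0\le k\le K$, put
\[
b_{i,k}=\min\{H_i(D_j+2^k-1),\ h_i+p_{ij}\}.
\]
This sequence is non-decreasing in $k$, and $b_{i,0}=h_i$. Since $D_j+2^K-1\ge T$, Claim~\ref{cl:heavy} and \eqref{eq:inB} give $b_{i,K}=h_i+p_{ij}$.

Fix $k\ge1$ and consider raising $D_j$ by $2^k-1$. Let $i$ be tight with $b_{i,k}>b_{i,k-1}$, and let $t$ be one of the $2^{k-1}$ times in $[D_j,D_j+2^{k-1}-1]$. Before the raise,
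\[
h_i\le H_i(t)\le b_{i,k-1}<h_i+p_{ij},
\]
so $t\in B_i$ by \eqref{eq:inB}. After the raise, $H'_i(t)\ge b_{i,k}$ by Claim~\ref{cl:raise}. The term of $(i,t)$ in $\Phi$ therefore grows by at least
\[
\psi(b_{i,k})-\psi(b_{i,k-1})\ge\frac{b_{i,k}-b_{i,k-1}}{h_i+p_{ij}}.
\]
No term of $\Phi$ decreases, and the procedure did not make this raise. Hence
\[
2^{k-1}\sum_{i\text{ tight}}\frac{b_{i,k}-b_{i,k-1}}{h_i+p_{ij}}<\theta\,2^k.
\]
Divide by $2^{k-1}$ and sum over $k=1,\dots,K$. The sum telescopes, and we obtain
\[
\sum_{i\text{ tight}}\frac{p_{ij}}{h_i+p_{ij}}\le2\theta K=\frac1{18}.
\]
Together with \eqref{eq:nontight}, this gives $\sum_ip_{ij}/(h_i+p_{ij})\le1/9$. In particular $h_i\ge8p_{ij}\ge1$, so $h_i+p_{ij}\le\frac98h_i$, and \eqref{eq:lax} follows.
\end{proof}

\subsection{Fractional Schedule}

Let $D$ be the vector from Lemma~\ref{lem:extend}, and write $h_{ij}=h_{ij}(D)$. Let $I_j=\{r_j+1,\dots,D_j\}$ be the set of slots in the window of $j$. The next lemma concerns one machine at a time.

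\begin{lemma}\label{lem:rate}
For every machine $i$ we can find numbers $x_{ijt}\ge0$, for the jobs with $p_{ij}>0$ and the slots $t\in I_j$, such that
\[
\sum_tx_{ijt}=p_{ij},\qquad\sum_jx_{ijt}\le1,\qquad x_{ijt}\le\frac{2p_{ij}}{h_{ij}}.
\]
\end{lemma}

\begin{proof}
Fix $i$, discard the jobs with $p_{ij}=0$, and let $k_j=\lfloor\log_2h_{ij}\rfloor$. Form a network with an arc of capacity $p_{ij}$ from the source to each job $j$, an arc of capacity $p_{ij}2^{-k_j}$ from $j$ to each slot of $I_j$, and an arc of capacity $1$ from each slot to the sink. A flow of value $\sum_jp_{ij}$ gives the required numbers.

Let $Q$ be a finite set of slots, and let $\ell_j=|I_j\setminus Q|$. The cheapest cut that has exactly the slots of $Q$ on the source side has capacity $|Q|+\sum_jp_{ij}\min\{1,\ell_j2^{-k_j}\}$. It therefore suffices to prove
\begin{equation}\label{eq:cut}
\sum_jp_{ij}\max\{0,\ 1-\ell_j2^{-k_j}\}\le|Q|.
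\end{equation}

Let $\varphi(t)=|\{1,\dots,t\}\setminus Q|$. This is a clock that stops during $Q$. It is non-decreasing and unbounded, and $\varphi(D_j)-\varphi(r_j)=\ell_j$. Choose $z$ uniformly from $\{0,\dots,2^{\max_jk_j}-1\}$. A {\em cell of level $k$} is a set of the form $\{y\in\mathbb Z:\lfloor(y+z)/2^k\rfloor=c\}$ with $c\in\mathbb Z$. Any two cells are nested or disjoint.

Say that $j$ is {\em caught} if $\varphi(r_j)$ and $\varphi(D_j)$ lie in the same cell of level $k_j$, and call this the cell of $j$. The probability that $j$ is caught is $\max\{0,1-\ell_j2^{-k_j}\}$. So \eqref{eq:cut} follows if, for every $z$, the caught jobs have total size at most $|Q|$ on machine $i$.

Among the cells of caught jobs, consider the maximal ones. They are disjoint, so their preimages under $\varphi$ are disjoint intervals of times. The window of every caught job lies in one of these intervals. Let $[s,t]$ be one of them, and let it be the preimage of the cell of job $j$. Since $s\le r_j$ and $t\ge D_j$, we have $\sigma^D_i(s,t)\ge h_{ij}\ge2^{k_j}$. Since $\varphi(s)$ and $\varphi(t)$ lie in one cell of level $k_j$, we have $\varphi(t)-\varphi(s)<2^{k_j}$. The jobs with windows in $[s,t]$ thus have total size
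\[
t-s-\sigma^D_i(s,t)\ \le\ t-s-(\varphi(t)-\varphi(s))\ =\ |Q\cap\{s+1,\dots,t\}|.
\]
Summing over the intervals completes the proof.
\end{proof}

Set all other $x_{ijt}$ to zero. By \eqref{eq:lax}, we have $\sum_ix_{ijt}\le1/4$ for every job $j$ and slot $t$.

\subsection{Integral Schedule}

\begin{lemma}\label{lem:integral}
We can find an integral schedule with $C_j\le D_j+O(\log T)$ for every job $j$.
\end{lemma}

\begin{proof}
Let $T'=\max_jD_j=O(T\log^2T)$ and $L=\lceil2\log_2(nT')\rceil$. Group the slots into consecutive blocks of $L$ slots. At most $T'$ blocks meet a window. Let $y_{ijb}$ be the sum of $x_{ijt}$ over the slots of block $b$. Then $\sum_iy_{ijb}\le L/4$. For each machine $i$, the point $(y_{ijb})_{j,b}$ lies in the polytope
\[
\Big\{Y:\ \lfloor y_{ijb}\rfloor\le Y_{jb}\le\lceil y_{ijb}\rceil,\quad\sum_bY_{jb}=p_{ij},\quad\sum_jY_{jb}\le L\Big\}.
\]
The constraint matrix is totally unimodular. So we can write this point, in polynomial time, as a convex combination of polynomially many integer points of the polytope \cite{Sch}. Draw one of them, $(Y_{ijb})_{j,b}$, according to its coefficient, independently for each machine.

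A variable $Y\in\{\lfloor y\rfloor,\lceil y\rceil\}$ with mean $y$ satisfies $\mathbb E[2^Y]=2^{\lfloor y\rfloor}(1+y-\lfloor y\rfloor)\le e^y$. Since $e^{1/4}<\sqrt2$, independence gives
\[
\mathbb E\Big[\sum_{j,b}2^{\sum_iY_{ijb}}\Big]\le nT'e^{L/4}\le2^L.
\]
We fix the machines one at a time by the method of conditional expectations. This yields an outcome in which $\sum_iY_{ijb}\le L$ for all $j$ and $b$.

For each block $b$, form the bipartite multigraph with $Y_{ijb}$ edges between machine $i$ and job $j$. Its maximum degree is at most $L$, so by K\H{o}nig's theorem its edges split into $L$ matchings. Run these matchings in the $L$ slots of block $b+1$. If $Y_{ijb}>0$, then block $b$ meets $I_j$. Hence block $b+1$ starts after $r_j$ and ends by $D_j+2L$.
\end{proof}

Lemmas~\ref{lem:extend}, \ref{lem:rate} and~\ref{lem:integral} turn any admissible $d$ with all $d_j\le T$ into an integral schedule of total flow-time at most
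\begin{equation}\label{eq:convert}
\cost(d)+O(V\log^2T).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:alg} and the Upper Bound of Theorem~\ref{thm:gap}}\label{sec:final}

It remains to make $T$ polynomial in $N$. Let $p_{\max}=\max_{i,j}p_{ij}$ and $u=\max\{1,\lfloor p_{\max}/N^2\rfloor\}$. Round all release times and operation sizes up to multiples of $u$. If $u=1$, nothing changes. Otherwise $u\le V/N^2$, and the rounding has the following effects.
\begin{itemize}
\item The total size grows by at most $nmu\le V$.
\item A schedule for the rounded instance gives one for the original instance, with total flow-time larger by at most $nu\le V$.
\item If $d$ is admissible for the original instance, then $d'_j=u\lceil d_j/u\rceil+(n+1)u$ is admissible for the rounded one. To see this, take a non-empty set of jobs whose new windows lie in $[s,t]$. Their old windows lie in $[s-u,t-(n+1)u]$. So their old size on any machine is at most $t-s-nu$, and their new size is at most $t-s$. The cost grows by at most $n(n+2)u\le V$.
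\end{itemize}

Now use $u$ as the unit of time. Every operation has size at most $2N^2$, so the total size $V'$ is at most $N^4$. Sort the jobs by release time, and start a new group whenever two consecutive release times differ by more than $V'$. Treat each group as a separate instance, shifted to start at time $0$. Its value of $T$ is at most $(n+2)V'=N^{O(1)}$.

In the schedule of each group, delete the empty slots that follow the last release time of the group. The group then finishes within $V'$ of that time, so the schedules of different groups do not overlap. An admissible vector restricts to an admissible vector of each group. Hence, in the original units, the values of $\alpha$ for the groups add up to at most $\alpha+V$.

Apply \eqref{eq:convert} to an optimal admissible vector of each group. With \eqref{eq:alpha}, this gives $\opt\le\optc+O(V\log^2N)$. If we use the vectors from Lemma~\ref{lem:greedy} instead, we obtain in polynomial time an integral schedule of total flow-time at most
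\[
O(\log N)\cdot\optc+O(\log^2N)\cdot V.
\]
Since $\optc\le\opt$ and $V\le\opt$, Theorem~\ref{thm:alg} follows. \qed

\section{Lower Bounds}\label{sec:lb}

To {\em close} machine $i$ in slot $t$, we release at time $t-1$ a job of weight $1$ whose only operation has size $1$ and is on machine $i$. We call these jobs {\em blockers}, and all other jobs {\em regular}. A job is {\em alive} between its release and its completion.

\begin{lemma}\label{lem:block}
Suppose that a machine is closed throughout $[a,b]$ and spends time $\beta$ on regular jobs in this interval. Then the total flow-time of the blockers is at least $\beta^2/2$.
\end{lemma}

\begin{proof}
The blockers of this interval have at least $\beta$ work left at time $b$, and hence at least $\beta-x$ at time $b+x$. They have unit size, so at least $\beta-x$ of them are alive then. Integrate over $0\le x\le\beta$.
\end{proof}

\subsection{Proof of the Lower Bound of Theorem~\ref{thm:gap}}

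Let $k$ be a positive even integer. The machines are the nodes of a complete binary tree with $\lambda=2^{k-1}$ leaves. Node $v$ has height $\hgt(v)\in\{0,\dots,k-1\}$, and leaves have height $0$. Put
\[
U=512k^4\lambda^34^k,\qquad U_s=2^{k-s}U\quad(1\le s\le k),\qquad T=k4^kU,\qquad T_v=2^{\hgt(v)+1}T.
\]
Time starts with $k$ consecutive rounds. Round $s$ consists of $\lambda$ consecutive {\em bursts}, one per leaf, each of length $kU_s/2$. At the start of a burst we release $k/2$ regular jobs. Each has an operation of size $U_s$ on each of the $k$ machines on the path from that leaf to the root. All rounds are over by time $T$. Machine $v$ is closed in all slots up to $T_v$, except during the bursts of the leaves in its subtree. The instance has $N=2^{\Theta(k)}$.

There are at most $\sum_vT_v=2k\lambda T$ blockers. A concurrent schedule can run every blocker at once and finish every regular job within its burst. The regular jobs then contribute at most $kT$ to the flow-time, and their total size is at most $kT$. Thus $\optc+V\le6k\lambda T$. We show that every schedule costs at least $k^3\lambda T/16$, which proves the theorem.

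We may assume that the cost is less than $k^3\lambda T$. A machine has at most $2k\lambda$ maximal closed intervals. By Lemma~\ref{lem:block}, the time it spends on regular jobs while closed is at most $2k\lambda\sqrt{2k^3\lambda T}=kU/8$.

Let $n_{v,s}$ be the number of round-$s$ jobs that have an operation on $v$ and are incomplete at time $T_v$. Put
\[
n_v=\sum_sn_{v,s},\qquad\delta_{v,s}=\sum_{s'\ge s}n_{v,s'}U_{s'}.
\]
Fix a leaf, its burst in round $s$, and a machine $v$ on its path. The burst has length $L=kU_s/2$. Consider the regular jobs released at the start of this burst or later. Their total size on $v$ equals the time for which $v$ is not closed between the start of the burst and $T_v$. All but at most $\delta_{v,s}$ of this work is done by $T_v$. So $v$ does at least $L-\delta_{v,s}-kU/8$ of it during the burst.

During the burst only $k/2$ of these jobs have been released, and each receives at most $L$ units of processing over all machines. Summing over the $k$ machines on the path, we get
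\[
\sum_{v\text{ on the path}}\delta_{v,s}\ \ge\ kL-\frac{kL}2-\frac{k^2U}8\ \ge\ \frac{k^2U_s}8.
\]
Divide by $U_s$ and sum over $s$. Since $\sum_s\delta_{v,s}/U_s\le2n_v$, the values $n_v$ on each path add up to at least $k^3/16$. Summing over the leaves gives $\sum_v2^{\hgt(v)}n_v\ge\lambda k^3/16$.

The jobs counted by $n_v$ are alive throughout $(T_v/2,T_v)$, an interval of length $2^{\hgt(v)}T$. Distinct nodes of equal height count disjoint sets of jobs, and distinct heights give disjoint intervals. So the total flow-time is at least $T\sum_v2^{\hgt(v)}n_v\ge k^3\lambda T/16$. \qed

\subsection{Reduction from Monotone Formulas}

A {\em system} is a non-empty list of clauses over a set $X$ of Boolean variables. A clause is an OR of one or more terms, and a term is an AND of one or more distinct variables. Clauses may repeat, and every variable occurs somewhere. The size of a clause is its number of variable occurrences. Let $\omega$ be the largest size of a clause and $\Lambda$ the sum of the sizes. A set $Z\subseteq X$ satisfies a clause if it contains all variables of one of its terms. Define
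\[
\val=\min_{Z\subseteq X}\big(|Z|+\text{number of clauses not satisfied by }Z\big).
\]
Note that $1\le\val\le\Lambda$.

\begin{lemma}\label{lem:reduction}
Given a system and integers $S,W\ge1$, we can construct in time $(\Lambda W)^{O(1)}(2\omega)^{O(S)}$ an open-shop instance with weights in $\{1,W\}$ and a number $T$ such that:
\begin{enumerate}
\item some integral schedule has weighted flow-time at most $3T(\Lambda+WS\cdot\val)$;
\item every schedule has weighted flow-time at least $TWS\cdot\val/2$.
\end{enumerate}
\end{lemma}

\paragraph{Construction.} We regard terms of different clauses in the list as different. Put
\[
R=40\omega^2,\qquad U=7200\,\omega^4S^3\Lambda^3WR^{S-1},\qquad U_s=R^{S-s}U,\qquad T=8\Lambda^2U_1.
\]
Time starts with $S$ consecutive rounds. For each term $\tau$, with variables $v_1,\dots,v_q$, round $s$ contains $q+1$ disjoint {\em periods} $(\tau,0),\dots,(\tau,q)$, each of length $U_s$. The rounds consist of these periods only, so they are over by time $4\Lambda U_1\le T/2$. There are at most $3\Lambda$ machines, and in every round they are {\em open} as follows.
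\begin{itemize}
\item For each clause $c$, a machine $M_c$ is open in the periods $(\tau,0)$ with $\tau$ a term of $c$.
\item For each term $\tau$ and $1\le k\le q$, a machine $A_{\tau,k}$ is open in $(\tau,k-1)$ and $(\tau,k)$.
\item For each term $\tau$ and $1\le k\le q$, a machine $G_{\tau,k}$ is open in $(\tau,k-1)$.
\end{itemize}
Each machine is closed in all other slots up to time $T$. At the start of round $s$ we release the following regular jobs. They have weight $W$, and each listed operation has size $U_s$.
\begin{itemize}
\item The job of variable $v$ has operations on $A_{\tau,k}$ and $G_{\tau,k}$ whenever $v$ is the $k$th variable of $\tau$.
\item The job of clause $c$ has operations on $M_c$ and on all $A_{\tau,k}$ with $\tau$ a term of $c$.
\end{itemize}
There are at most $3\Lambda T$ blockers and $2\Lambda S$ regular jobs, which gives the bound on the construction time.

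\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
For the first statement, let $Z$ attain $\val$. Run each blocker as soon as it is released. In each round, postpone the jobs of the variables in $Z$ and of the clauses that $Z$ does not satisfy. Schedule the other jobs within the round, as follows.

The job of a variable outside $Z$ uses $G_{\tau,k}$ in period $(\tau,k-1)$ and $A_{\tau,k}$ in period $(\tau,k)$. For a satisfied clause $c$, choose a term $\tau^*$ whose variables all lie in $Z$. The job of $c$ uses $M_c$ in $(\tau^*,0)$ and each $A_{\tau^*,k}$ in $(\tau^*,k)$. For every other term $\tau$ of $c$, it uses each $A_{\tau,k}$ in $(\tau,k-1)$. No job and no machine is used twice in a period.

The regular jobs have total size at most $8\Lambda U_1\le T$, so the postponed ones can be processed one operation at a time in $[T,2T]$. The blockers cost at most $3\Lambda T$, and the postponed jobs cost at most $2TWS\cdot\val$. The other regular jobs cost at most $2\Lambda S\cdot W\cdot4\Lambda U_1=TWS$. The first statement follows.

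For the second statement, suppose that a schedule costs less than $TWS\cdot\val/2\le TWS\Lambda/2$. A machine is open in at most $2\omega$ periods per round, so it has at most $3\omega S$ maximal closed intervals. By Lemma~\ref{lem:block}, the time it spends on regular jobs while closed is at most $3\omega S\sqrt{TWS\Lambda}=U/(10\omega)$.

Fix a round $s$. The open periods of a machine in later rounds have total length at most $4\omega U_s/R=U_s/(10\omega)$. Measure time in units of $U_s$, and put $\eta=1/(5\omega)$. We have shown:
\begin{quote}
$(*)$\quad Before time $T$, each machine spends at most $\eta$ on round-$s$ jobs outside its open periods of round $s$.
\end{quote}
From now on, all jobs and periods are those of round $s$. Let $Z$ be the set of variables whose jobs are incomplete at time $T$. We claim that if the job of a clause $c$ is complete at time $T$, then $Z$ satisfies $c$.

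Suppose not. For each term $\tau$ of $c$, choose $k=k(\tau)$ such that its $k$th variable $v$ is not in $Z$. By $(*)$, the job of $v$ spends at least $1-\eta$ of period $(\tau,k-1)$ on $G_{\tau,k}$. It cannot use two machines at once, so it spends at most $\eta$ of that period on $A_{\tau,k}$. By $(*)$ again, it occupies $A_{\tau,k}$ for at least $1-2\eta$ of period $(\tau,k)$. This leaves at most $2\eta$ of that period on $A_{\tau,k}$ for the job of $c$.

Consider the $k$ operations of the job of $c$ on $A_{\tau,1},\dots,A_{\tau,k}$. By the last sentence and $(*)$, they receive at least $k-(k+2)\eta$ processing within the periods $(\tau,0),\dots,(\tau,k-1)$. These periods have total length $k$. So the job of $c$ spends at most $(k+2)\eta\le3k\eta$ of period $(\tau,0)$ on $M_c$. Since $\sum_\tau k(\tau)\le\omega$, its operation on $M_c$ receives at most $3\omega\eta+\eta<1$ processing before time $T$. This contradiction proves the claim.

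By the claim, at least $\val$ jobs of each round are incomplete at time $T$. Each has weight $W$ and flow-time at least $T/2$. The schedule therefore costs at least $TWS\cdot\val/2$, a contradiction.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:hard} and~\ref{thm:weighted}}

The next lemma is the usual reduction from constraint satisfaction to monotone formulas (see \cite{DS}). We include it because we need to control the clause size.

Consider a constraint satisfaction problem (CSP) with $\mu$ constraints. Each constraint involves between $1$ and $q$ variables and is given by a non-empty list of at most $\Gamma$ satisfying assignments. Each variable $u$ occurs in $\deg(u)\le\Delta$ constraints.

\begin{lemma}\label{lem:csp}
For every integer $g\ge1$, we can construct in time polynomial in $g$ and the size of the CSP a system with $\omega\le\Gamma q\Delta$ and $\Lambda\le4gq\mu\omega$ such that:
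\begin{enumerate}
\item if the CSP is satisfiable, then $\val\le q\mu$;
\item if every assignment satisfies less than a $\frac12(4gq)^{-q}$ fraction of the constraints, then $\val>gq\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each CSP variable $u$ and value $a$, create $\deg(u)$ Boolean variables, the {\em copies} of $(u,a)$. For each constraint $e$, create a clause with one term per satisfying assignment $\pi$ of $e$. This term is the AND of all copies of $(u,\pi(u))$ over the variables $u$ of $e$. Repeat each clause $4gq$ times, and discard unused Boolean variables. A satisfying assignment of the CSP gives a set of $\sum_u\deg(u)\le q\mu$ copies that satisfies all clauses.

Conversely, suppose that $Z$ shows $\val\le gq\mu$. Then at most $\mu/4$ constraints have an unsatisfied clause. Let $\mathcal L(u)$ be the set of values $a$ such that all copies of $(u,a)$ lie in $Z$. We have
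\[
\sum_e\sum_{u\in e}|\mathcal L(u)|=\sum_u\deg(u)|\mathcal L(u)|\le|Z|\le gq\mu.
\]
So at most $\mu/4$ constraints contain a variable with $|\mathcal L(u)|>4gq$. Give each variable $u$ with $\mathcal L(u)\neq\emptyset$ an independent uniform value from $\mathcal L(u)$. Each of the remaining constraints, of which there are at least $\mu/2$, is satisfied with probability at least $(4gq)^{-q}$.
\end{proof}

Apply Lemma~\ref{lem:reduction} to this system with any $W,S$ such that $WS=4g\omega$. Then $\Lambda\le WSq\mu$. In the first case of Lemma~\ref{lem:csp}, the optimum is at most $6TWSq\mu$. In the second case it is more than $gTWSq\mu/2$. So an approximation within $g/12$ distinguishes the two cases. If the CSP has soundness error $\delta$, we may take
\begin{equation}\label{eq:g}
g=\Theta(\delta^{-1/q}/q),
\end{equation}
provided that this quantity is sufficiently large. Below, $\nu$ is the length of a 3SAT instance, and satisfiable instances always map to satisfiable CSPs.

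\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We use the $\ell$-fold parallel repetition of the clause--variable game for 3SAT-5 \cite{Feige,Raz}. It gives, in time $\nu^{O(\ell)}$, a CSP with $q=2$, $\Gamma\le7^\ell$, $\Delta\le5^\ell$ and soundness error $2^{-\gamma\ell}$, for an absolute constant $\gamma>0$. Then $g=2^{\Theta(\ell)}$ and $\omega=2^{O(\ell)}$.

Take $W=1$ and $S=4g\omega=2^{O(\ell)}$. The instance is unweighted and is built in time $\nu^{O(\ell)}2^{2^{O(\ell)}}$. A large constant $\ell$ gives NP-hardness for any constant factor. Now take $\ell=\lfloor\gamma'\log\log\nu\rfloor$ for a small constant $\gamma'>0$. The running time and $N$ are at most $\nu^{O(\log\log\nu)}$. Also $g=(\log\nu)^{\Omega(1)}$, so $g/12>(\log N)^c$ for a small constant $c>0$ and large $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Take $S=1$ and $W=4g\omega$. The reduction is now polynomial in $g$ and the size of the CSP. A PCP verifier with $O(\log\nu)$ random bits and $q$ queries over an alphabet $\Sigma$ gives a CSP with $\mu=\nu^{O(1)}$ and $\Gamma\le|\Sigma|^q$. We use three verifiers of this kind, all with perfect completeness.

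For every $\epsilon'>0$, there is one with $q=O(1/\epsilon')$, soundness error $\delta=2^{-(\log\nu)^{1-\epsilon'}}$ and $|\Sigma|=\mathrm{poly}(1/\delta)$ \cite{DFKRS,DHK}. Here $N=\nu^{O(1)}$, and $g=2^{\Omega((\log\nu)^{1-\epsilon'})}$ by \eqref{eq:g}. Taking $\epsilon'=\epsilon/2$ proves the first statement.

Dinur, Harsha and Kindler \cite{DHK} give one with $q=(\log\log\nu)^{O(1)}$, $|\Sigma|\le\nu$ and $\delta=\nu^{-\Omega(1)}$. Here the running time and $N$ are at most $\nu^{O(q)}$, and $g=\nu^{\Omega(1/q)}$. For a large enough constant $c$ and large $\nu$ we get $g/12>N^{1/(\log\log N)^c}$, which proves the second statement.

The Sliding Scale Conjecture provides one with $q=O(1)$, $|\Sigma|=\nu^{O(1)}$ and $\delta=1/\nu$. Here $N=\nu^{O(1)}$ and $g=\nu^{\Omega(1)}$, which proves the third statement.
\end{proof}

\section{Conclusion and Open Problems}

In the non-concurrent open shop, total flow-time has a polylogarithmic approximation and weighted flow-time does not. We have not determined the exact exponent for total flow-time: the best ratio lies between $(\log N)^c$ and $O(\log^2N)$. By Theorem~\ref{thm:gap}, a better algorithm needs a stronger lower bound than $\optc+V$. Our reductions use many machines, so weighted flow-time on a fixed number of machines remains open. It would also be interesting to settle the unweighted $\ell_k$-norms of flow-time for $1<k<\infty$.

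\end{document}
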